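\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\TFS}{\mathbf{T}_{\mathrm{FS},n}(k)}
\newcommand{\Sp}{\mathrm{Sp}_{k,n}}
\newcommand{\Sph}{\widehat{\mathrm{Sp}}_{k,n}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}

\begin{document}

\title{Random sorting networks: an elementary proof of the edge limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 60C05}
\keywords{Sorting network, spacing, antisymmetric Gaussian Unitary Ensemble}

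\begin{abstract}
Gorin and Xu proved that the time at which the swap $(k,k+1)$ first appears in a uniformly random sorting network of size $n$ converges, after rescaling, to the smallest positive eigenvalue of a $2k\times 2k$ anti-symmetric GUE matrix. We give a short proof that needs no correlation kernels, contour integrals or orthogonal polynomials. Integrating out a continuous staircase tableau one diagonal at a time, we find that the relevant diagonal has density proportional to $\prod_{i<j}(u_i^2-u_j^2)^2\prod_j(1-u_j^2)^{n-2k}$. The theorem then reduces to the limit $(1-x^2/n)^n\to e^{-x^2}$. We also recover both limit laws for the spacings.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $\tau_k=(k,k+1)$, $1\le k\le n-1$, be the adjacent swaps in the symmetric group $\mathfrak S_n$, and put $N=\binom n2$. A \emph{sorting network} of size $n$ is a sequence $(s_1,\dots,s_N)$ with
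$$
\tau_{s_1}\tau_{s_2}\cdots\tau_{s_N}=(n\ \ n-1\ \dots\ 2\ \ 1).
$$
No shorter product gives the reverse permutation. We write $\Omega_n$ for the set of these sequences. Each of them uses every swap, because a product that avoids $\tau_k$ preserves $\{1,\dots,k\}$.

Stanley \cite{St} counted the elements of $\Omega_n$, and Edelman and Greene \cite{EG} put them in bijection with staircase Young tableaux. The uniform measure on $\Omega_n$ was first studied by Angel, Holroyd, Romik and Vir\'ag \cite{AHRV}, whose conjectures on its global behavior were proved by Dauvergne \cite{D}. Local limits in the bulk, where $k$ is proportional to $n$, were constructed in \cite{ADHV,GR}. At the edge, Rozinov \cite{R} treated $k=1$, and Gorin and Xu \cite{GX} showed that for every fixed $k$ the answer is given by a finite anti-symmetric Gaussian matrix.

The proof in \cite{GX} is the only one we know of for general $k$. It starts from the theorem of Gorin and Rahman \cite{GR} that a Poissonized Young tableau gives a determinantal point process whose kernel is a double contour integral. It then finds the limit of the kernel, expands that limit in residues, and resums the resulting series into Hermite polynomials. The purpose of this paper is to show that all four steps can be omitted. The joint density of the relevant entries is an explicit product for each finite $n$, and the random matrix law can be read off from it.

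\subsection{Main Results}

We keep the notation of \cite{GX}.

\begin{definition}
The $l\times l$ anti-symmetric GUE (aGUE) is the matrix $M_l=\frac{\mathbf i}{2}(G-G^{T})$, where $G$ is an $l\times l$ matrix of independent $N(0,1)$ variables. We denote by $\Tb(k)$ the smallest positive eigenvalue of $M_{2k}$, and we set $F_k(x)=\pr{\Tb(k)>x}$.
\end{definition}

The main theorem is the following.

\begin{thm}[{First swapping law, \cite[Theorem 1.5]{GX}}]\label{thm:first}
Fix $k\ge1$. For a uniformly random $(s_1,\dots,s_N)\in\Omega_n$, let $\TFS=\min\{t\ge1: s_t=k\}$. Then, in distribution,
$$
\lim_{n\to\infty}\frac{\TFS}{n^{3/2}}=\frac12\,\Tb(k).
$$
\end{thm}

The time between two consecutive appearances of a swap can be measured in two ways.

\begin{definition}\label{def:spacing}
Extend a uniformly random sorting network to all $t\in\Z$ by the rule $s_{t+N}=n-s_t$, and put
$$
X=\max\{t\le0:s_t=k\},\qquad Y=\min\{t>0:s_t=k\}.
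$$
The spacing is $\Sp=Y-X$. The conditional spacing $\Sph$ is a random variable with the law of $Y$ given $s_0=k$.
\end{definition}

The extended sequence is stationary (see Section \ref{sec:stationary}), so the choice of $0$ as the reference time does not affect these laws.

\begin{thm}[{\cite[Theorems 1.11 and 1.14]{GX}}]\label{thm:spacing}
Fix $k\ge1$. As $n\to\infty$, the variables $2n^{-3/2}\,\Sp$ and $2n^{-3/2}\,\Sph$ converge in distribution to positive random variables $Z_k$ and $\widehat Z_k$ with respective densities
$$
x\,F_k''(x)\qquad\text{and}\qquad \frac{\sqrt\pi}{2}\,\frac{(2k-2)!!}{(2k-1)!!}\,F_k''(x),\qquad x>0.
$$
\end{thm}

Our computation also gives the convergence of the staircase tableau to the whole aGUE corners process, see Remark \ref{rem:corners}. We do not revisit the supplementary description of $\widehat Z_k$ through a contour integral kernel in \cite[Theorem 1.18]{GX}.

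\subsection{Methods}

The proof of Theorem \ref{thm:first} has three steps.
\begin{itemize}
\item As in \cite{GR,GX}, the Edelman--Greene bijection turns $\TFS$ into the rank of a corner entry in a uniformly random staircase tableau with real entries (Section \ref{sec:pre}).
\item This tableau consists of two interlacing arrays glued along the main diagonal. Integrating from both ends gives the exact density of each diagonal (Theorem \ref{thm:exact}).
\item After scaling by $\sqrt n$, this density tends to the eigenvalue density of the aGUE (Corollary~\ref{cor:limit}).
\end{itemize}
Only two results are quoted in this proof: the Edelman--Greene bijection and the classical eigenvalue density \eqref{eq:ague}. Both are also among the inputs of \cite{GX}.

The closest precedent for the second step is the work of Marchal \cite{Ma}. He integrated \emph{rectangular} tableaux diagonal by diagonal, obtained Jacobi ensembles, and observed that they tend to the GUE near a corner. See also \cite{FFN} for the corresponding bead model, and \cite{BMW} for the limit law of the extreme corner entry in triangular shapes. What we add is that this method closes up for the staircase as well, and that it bypasses the kernel analysis of \cite{GR,GX}. The two integrals that we need are classical. In squared variables they are cases of the Dixon--Anderson integral \cite{Di,An}, and the first one is the volume computation of \cite[Section 2]{FN}, an analogue of that in \cite{B}. We prove both directly.

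Theorem \ref{thm:spacing} is deduced from Theorem \ref{thm:first} by the stationarity relations of \cite[Section 4.1]{GX}. The exact density takes over the role played there by the hook length formula.

\section{Preliminaries}\label{sec:pre}

\subsection{Young tableaux and the Edelman--Greene bijection}

The staircase diagram is the set of $N$ boxes $\Delta_n=\{(i,j):i,j\ge1,\ i+j\le n\}$, where $i$ is the row, counted from the top, and $j$ is the column. Its \emph{corners} are the boxes $(n-k,k)$. A standard Young tableau (SYT) is a bijection $T:\Delta_n\to\{1,\dots,N\}$ that increases along rows and down columns.

Consider the following operation on an SYT. The entry $N$ lies in a corner $(n-s,s)$; record $s$ and erase this entry. As long as the empty box is not $(1,1)$, move into it the larger of the entries directly above it and directly to its left (or the only one, if just one exists). Finally, write $0$ in $(1,1)$ and add $1$ to all entries. Repeating the operation $N$ times records a sequence $(s_1,\dots,s_N)$. The theorem of Edelman and Greene \cite{EG} (see also \cite[Section 4]{AHRV}) states that $T\mapsto(s_1,\dots,s_N)$ is a bijection from the SYT of shape $\Delta_n$ onto $\Omega_n$.

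The empty box travels only up and to the left, so it never enters another corner. Hence, until $k$ is recorded, each operation just adds $1$ to the entry at $(n-k,k)$. Since $k$ is recorded as soon as an operation starts with this entry equal to $N$,
\begin{equation}\label{eq:EG}
\min\{t\ge1:s_t=k\}=N+1-T(n-k,k).
\end{equation}

\subsection{Poissonized tableaux}

Let $u$ be a uniformly random point of the polytope
$$
\mathcal P_n=\{u:\Delta_n\to(0,1)\ \text{ strictly decreasing along rows and down columns}\}.
$$
Thus $1-u$ is a Poissonized Young tableau in the sense of \cite{GR}. Let $R(i,j)$ be the rank of $u(i,j)$ among the $N$ entries, the smallest having rank $1$. Then $T=N+1-R$ is almost surely an SYT. Each SYT corresponds to a simplex of volume $1/N!$ in $\mathcal P_n$, so $T$ is uniform. From now on our random sorting network is the image of $T$, and \eqref{eq:EG} reads
\begin{equation}\label{eq:rank}
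\TFS=R(n-k,k).
\end{equation}

Given $T$, the entry of rank $r$ is distributed as the $r$th smallest of $N$ independent uniform variables on $(0,1)$. This is the law $\mathrm{Beta}(r,N+1-r)$, with mean $\frac r{N+1}$ and variance $\frac{r(N+1-r)}{(N+1)^2(N+2)}\le\frac1N$. Therefore, for every box,
\begin{equation}\label{eq:coupling}
\E{\Bigl(u(i,j)-\frac{R(i,j)}{N+1}\Bigr)^2}\le\frac1N .
\end{equation}

\subsection{Anti-symmetric GUE}

For $l\ge2$, $m=\lfloor l/2\rfloor$ and $x\in\R^m$, put $|x|^2=\sum_j x_j^2$ and
$$
V_l(x)=\det\bigl[x_j^{\,l-2i}\bigr]_{i,j=1}^m .
$$
By the Vandermonde formula $V_{2m}(x)=\prod_{i<j}(x_i^2-x_j^2)$ and $V_{2m+1}(x)=x_1\cdots x_m\,V_{2m}(x)$. In particular, $V_2=1$. The positive eigenvalues of $M_{2k}$ have the joint density
\begin{equation}\label{eq:ague}
p(x)=C^{-1}\,V_{2k}(x)^2\,e^{-|x|^2},\qquad x_1>\dots>x_k>0,
\end{equation}
where $C$ is a normalizing constant; see \cite[Chapter 13]{Me} or \cite{FN}.

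\section{Local Limit of Staircase Tableaux}

\subsection{Statement of the result}

For $2\le l\le n$, define the diagonals $u^{(l)}$ and $v^{(l)}$ of $u$ by
$$
u^{(l)}_j=u(n-l+j,\,j),\qquad v^{(l)}_j=u(j,\,n-l+j),\qquad 1\le j\le\lfloor l/2\rfloor .
$$
The main diagonal is $u^{(n)}=v^{(n)}$, and for $2k\le n$ the corner entry $u(n-k,k)$ is $u^{(2k)}_k$. For example, when $n=5$ the tableau is
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{cccc}
u^{(5)}_1&v^{(4)}_1&v^{(3)}_1&v^{(2)}_1\\
u^{(4)}_1&u^{(5)}_2&v^{(4)}_2\\
u^{(3)}_1&u^{(4)}_2\\
u^{(2)}_1
\end{array}
$$
Both $u^{(l)}$ and $v^{(l)}$ lie in $\W_l=\{x:1>x_1>\dots>x_{\lfloor l/2\rfloor}>0\}$. For $x\in\W_l$ and $y\in\W_{l+1}$ we write $x\prec y$ if $y_1>x_1>y_2>x_2>\cdots$, where the chain runs through all coordinates of $x$ and $y$. For $l<n$, the entry above $u^{(l)}_j$ is $u^{(l+1)}_j$, and the entry to its right, if there is one, is $u^{(l+1)}_{j+1}$. The other half of the tableau is symmetric. So the inequalities that define $\mathcal P_n$ are exactly
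\begin{equation}\label{eq:chain}
u^{(2)}\prec u^{(3)}\prec\dots\prec u^{(n)}=v^{(n)}\succ\dots\succ v^{(3)}\succ v^{(2)} .
\end{equation}
Finally, set $w(x)=\prod_j(1-x_j^2)$.

\begin{thm}\label{thm:exact}
For $2\le l\le n$, the density of $u^{(l)}$ on $\W_l$ is proportional to $V_l(x)^2\,w(x)^{n-l}$.
\end{thm}

\subsection{Two interlacing integrals}

The symbol $\propto$ stands for equality up to a nonzero factor that does not depend on $x$ or $y$.

\begin{lemma}\label{lem:integrals}
Let $l\ge2$ and $a\ge0$ be integers. Then
\begin{align}
\int_{\{x\in\W_l:\ x\prec y\}}V_l(x)\,dx&\ \propto\ V_{l+1}(y), && y\in\W_{l+1},\label{eq:up}\\
\int_{\{y\in\W_{l+1}:\ x\prec y\}}V_{l+1}(y)\,w(y)^a\,dy&\ \propto\ V_l(x)\,w(x)^{a+1}, && x\in\W_l.\label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
Let $z_0>\dots>z_d$ and let $f_1,\dots,f_d$ be polynomials. Integrating the $d\times d$ determinant $\det[f_i'(t_j)]$ column by column over $t_j\in(z_j,z_{j-1})$ gives $\det[f_i(z_{j-1})-f_i(z_j)]$. Adding to each column all the later ones, or else all the earlier ones, we get
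\begin{equation}\label{eq:basic}
\int_{z_0>t_1>z_1>\dots>t_d>z_d}\det[f_i'(t_j)]\,dt=\det[f_i(z_{j-1})-f_i(z_d)]=\det[f_i(z_0)-f_i(z_j)].
\end{equation}
Put $m=\lfloor l/2\rfloor$.

To prove \eqref{eq:up}, take $d=m$, $f_i(t)=t^{l+1-2i}$ and $z=(y_1,\dots,y_{m+1})$, where $y_{m+1}:=0$ if $l$ is even. By the first equality in \eqref{eq:basic}, the integral is proportional to
$$
\det\bigl[y_j^{\,l+1-2i}-y_{m+1}^{\,l+1-2i}\bigr]_{i,j=1}^m .
$$
For even $l$ this is $V_{l+1}(y)$ by definition. For odd $l$ the last row of the matrix defining $V_{l+1}(y)$ consists of ones. Subtracting the last column from the others shows that we again have $V_{l+1}(y)$.

To prove \eqref{eq:down}, take $d=\lfloor(l+1)/2\rfloor$ and $z=(1,x_1,\dots,x_d)$, where $x_{m+1}:=0$ if $l$ is odd. Let
$$
f_i(t)=t^{l-2i}(1-t^2)^{a+1}\quad(1\le i\le m),\qquad\text{and, for odd $l$,}\quad f_{m+1}(t)=\int_t^1(1-s^2)^a\,ds .
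$$
Then $f_i'(t)=-(1-t^2)^a q_i(t)$, where
$$
q_i(t)=(l-2i+2a+2)\,t^{l+1-2i}-(l-2i)\,t^{l-1-2i}\quad(1\le i\le m),\qquad q_{m+1}(t)=1 .
$$
The second term vanishes when $l=2i$. So for either parity, $q_1,\dots,q_d$ are obtained from the monomials $t^{l+1-2i}$, $1\le i\le d$, by an invertible triangular matrix, and $\det[f_i'(y_j)]\propto V_{l+1}(y)\,w(y)^a$. Since every $f_i$ vanishes at $1$, the last expression in \eqref{eq:basic} shows that the integral is proportional to $\det[f_i(x_j)]_{i,j=1}^d$. For even $l$ this determinant is $V_l(x)\,w(x)^{a+1}$. For odd $l$ its last column is $(0,\dots,0,f_{m+1}(0))^T$, so it equals $f_{m+1}(0)\,V_l(x)\,w(x)^{a+1}$, and $f_{m+1}(0)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

The joint density of all diagonals is constant on the set \eqref{eq:chain}. Starting from $V_2=1$, integrate out $v^{(2)},\dots,v^{(n-1)}$ in this order by \eqref{eq:up}. This leaves a multiple of $V_n(u^{(n)})$. Next integrate out $u^{(n)},\dots,u^{(l+1)}$ by \eqref{eq:down}, with $a=0,\dots,n-l-1$. We find that $(u^{(2)},\dots,u^{(l)})$ has density proportional to
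\begin{equation}\label{eq:joint}
V_l(u^{(l)})\,w(u^{(l)})^{n-l}\qquad\text{on}\quad u^{(2)}\prec\dots\prec u^{(l)} .
\end{equation}
Integrating out $u^{(2)},\dots,u^{(l-1)}$ by \eqref{eq:up} produces the second factor $V_l(u^{(l)})$. \qed

\subsection{Connection to Anti-symmetric GUE}

\begin{cor}\label{cor:limit}
Fix $k\ge1$. As $n\to\infty$, the vector $\sqrt n\,u^{(2k)}$ converges in distribution to the vector of positive eigenvalues of $M_{2k}$, listed in decreasing order.
\end{cor}

\begin{proof}
Since $V_{2k}$ is homogeneous, Theorem \ref{thm:exact} shows that $\sqrt n\,u^{(2k)}$ has the density
\begin{equation}\label{eq:pn}
p_n(x)=C_n^{-1}\,V_{2k}(x)^2\prod_{j=1}^k\Bigl(1-\frac{x_j^2}{n}\Bigr)_+^{n-2k},\qquad x_1>\dots>x_k>0,
\end{equation}
where $t_+=\max(t,0)$. The product tends to $e^{-|x|^2}$, and for $n\ge4k$ it is at most $e^{-|x|^2/2}$. By dominated convergence $C_n\to C$, and $p_n$ tends in $L^1$ to the density $p$ of \eqref{eq:ague}.
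\end{proof}

The next two remarks are not used in the proofs of the main theorems.

\begin{remark}\label{rem:corners}
By \cite[Theorem 3.3]{FN}, the vectors $x^{(2)},\dots,x^{(l)}$ of positive eigenvalues of the top-left corners of $M_l$ have joint density proportional to $V_l(x^{(l)})\,e^{-|x^{(l)}|^2}$ on interlacing arrays. The argument above, applied to \eqref{eq:joint}, shows that $\sqrt n\,(u^{(2)},\dots,u^{(l)})$ converges to this law. By \eqref{eq:coupling}, the rescaled entries $\sqrt n\,(1-T/N)$ of the SYT on these diagonals have the same limit. This is the statement of \cite[Theorem 3.1]{GX} for the shape $\Delta_n$.
\end{remark}

\begin{remark}
Anti-symmetric matrices are present before any limit is taken. Reweighting the law of $M_n$ by $e^{\operatorname{Tr}M_n^2/2}\,\mathbf 1_{\{\|M_n\|<1\}}$ makes it uniform on the unit ball of the operator norm, and it turns the density of Remark \ref{rem:corners} into \eqref{eq:joint} with $l=n$. Thus $(u^{(2)},\dots,u^{(n)})$ has exactly the law of the corners process of a uniformly random purely imaginary Hermitian $n\times n$ matrix of norm less than $1$.
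\end{remark}

\section{Asymptotics for the first swap and for spacings}

Throughout this section $k$ is fixed, $n\ge4k$, $b=\frac12n^{3/2}$, and $Y=\TFS$ as in Definition \ref{def:spacing}.

\subsection{Proof of Theorem \ref{thm:first}}

By Corollary \ref{cor:limit}, $\sqrt n\,u(n-k,k)=\sqrt n\,u^{(2k)}_k$ converges in distribution to $\Tb(k)$. By \eqref{eq:rank} and \eqref{eq:coupling},
$$
\E{\Bigl(\sqrt n\,u(n-k,k)-\frac{\sqrt n\,Y}{N+1}\Bigr)^2}\le\frac nN\longrightarrow0 .
$$
Since $(N+1)/\sqrt n\sim b$, we conclude that $Y/b\to\Tb(k)$ in distribution. \qed

\subsection{Generalities on spacings}\label{sec:stationary}

The reverse permutation conjugates $\tau_s$ to $\tau_{n-s}$. Hence the map $(s_1,\dots,s_N)\mapsto(s_2,\dots,s_N,n-s_1)$ is a bijection of $\Omega_n$, and $(s_t)_{t\in\Z}$ is stationary, as observed in \cite{AHRV}. Put $\rho=\pr{s_0=k}=\pr{Y=1}$. For $1\le j\le t$, the event $\{Y=j,\ \Sp=t\}$ says that $j-t$ and $j$ are consecutive times at which $k$ appears. By stationarity its probability is $\rho\,\mathbb P[\Sph=t]$. Summing over $t$, or over $j$, gives
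\begin{equation}\label{eq:palm}
\pr{Y=j}=\rho\,\mathbb P\bigl[\Sph\ge j\bigr],\qquad \pr{\Sp=t}=\rho\,t\,\mathbb P\bigl[\Sph=t\bigr].
\end{equation}

To use these relations we need the asymptotics of $\rho$. The density of $\Tb(k)$ is
\begin{equation}\label{eq:h}
h(t)=-F_k'(t)=\int_{x_1>\dots>x_{k-1}>t}p(x_1,\dots,x_{k-1},t)\,dx_1\cdots dx_{k-1},
\end{equation}
with $h=p$ if $k=1$. Shifting the integration variables by $t$ shows that $h$ is smooth on $[0,\infty)$.

\begin{lemma}\label{lem:rho}
We have $\displaystyle\lim_{n\to\infty}b\rho=h(0)=\frac2{\sqrt\pi}\,\frac{(2k-1)!!}{(2k-2)!!}$.
\end{lemma}

\begin{proof}
Replacing $p$ in \eqref{eq:h} by $p_n$ from \eqref{eq:pn} gives the density $h_n$ of $\sqrt n\,u(n-k,k)$. It is continuous on $[0,\infty)$, and $h_n(0)\to h(0)$, by the domination used in Corollary \ref{cor:limit}. On the other hand, given $Y=r$, the entry $u(n-k,k)$ has the law $\mathrm{Beta}(r,N+1-r)$, whose density at $0$ is $N$ if $r=1$ and is $0$ otherwise. Hence $h_n(0)=N\rho/\sqrt n\sim b\rho$.

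To evaluate $h(0)$ we use the Laguerre form of Selberg's integral \cite[Section 17.6]{Me}, written in squared variables: for $\gamma>0$,
$$
J_k(\gamma):=\int_{x_1>\dots>x_k>0}V_{2k}(x)^2\,e^{-|x|^2}\prod_{j=1}^kx_j^{2\gamma-1}\,dx=2^{-k}\prod_{j=0}^{k-1}j!\,\Gamma(j+\gamma),\qquad J_0(\gamma):=1 .
$$
Setting $x_k=0$ in $V_{2k}(x)^2$ produces the factor $\prod_{j<k}x_j^4$, so
\[
h(0)=\frac{J_{k-1}(5/2)}{J_k(1/2)}=\frac{2\,\Gamma(k+\frac12)}{(k-1)!\,\Gamma(\frac12)\Gamma(\frac32)}=\frac2{\sqrt\pi}\,\frac{(2k-1)!!}{(2k-2)!!}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:spacing}}

By \eqref{eq:palm}, the function
$$
g_n(x):=b\,\pr{Y=\lceil bx\rceil}=b\rho\;\mathbb P\bigl[\Sph\ge bx\bigr],\qquad x>0,
$$
is nonincreasing. It is the density of $(Y-\xi)/b$, where $\xi$ is uniform on $(0,1)$ and independent of $Y$. By Theorem \ref{thm:first}, its integral over any interval converges to that of $h$. For $0<\varepsilon<x$ we have
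$$
\frac1\varepsilon\int_x^{x+\varepsilon}g_n\ \le\ g_n(x)\ \le\ \frac1\varepsilon\int_{x-\varepsilon}^xg_n .
$$
Letting $n\to\infty$ and then $\varepsilon\to0$ gives $g_n(x)\to h(x)$. By Lemma \ref{lem:rho},
$$
\lim_{n\to\infty}\mathbb P\bigl[\Sph/b\ge x\bigr]=\frac{h(x)}{h(0)},\qquad x>0 .
$$
The limit is continuous, nonincreasing and integrable, and it equals $1$ at $x=0$. It is therefore the tail function of a positive random variable $\widehat Z_k$ with density $F_k''/h(0)$ and mean $1/h(0)$. In view of the value of $h(0)$, this proves the claim for $\Sph$.

Now let $\varphi$ be continuous with compact support. The second relation in \eqref{eq:palm} gives
$$
\E{\varphi\Bigl(\frac{\Sp}{b}\Bigr)}=b\rho\;\E{\frac{\Sph}{b}\,\varphi\Bigl(\frac{\Sph}{b}\Bigr)}\longrightarrow h(0)\,\E{\widehat Z_k\,\varphi(\widehat Z_k)}=\int_0^\infty\varphi(x)\,xF_k''(x)\,dx .
$$
The measure $xF_k''(x)\,dx$ has total mass $h(0)\,\mathbb E\widehat Z_k=1$, so $\Sp/b$ converges to it in distribution. \qed

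\end{document}
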